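\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\HS}{HS}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}

\title{The spectrum of the space of nondegenerate Hermitian matrices via the mirabolic subgroup}
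\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beuzart-Plessis has described, in terms of quadratic base-change, the Plancherel decomposition of the space of nondegenerate Hermitian matrices over a local field of characteristic zero and, in the $p$-adic case, the multiplicities of generic representations. We give short proofs of both theorems. The first is deduced from Jacquet's transfer and the Bessel identities of Feigon-Lapid-Offen by Parseval's formula and Schur's lemma for the mirabolic subgroup. The second is deduced from the first by iterating one element of the Bernstein center. Neither regularized integrals nor Harish-Chandra Schwartz spaces are used.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $n\geqslant 1$ and a quadratic extension $E/F$ of local fields of characteristic zero, with conjugation $c$. The group $G=\GL_n(E)$ acts on
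$$X=\{x\in G\mid {}^tx^c=x\}$$
by $x\cdot g={}^tg^cxg$. This action preserves a measure and its stabilizers $G_x$ are unitary groups. Put $G'=\GL_n(F)$ and write $\BC:\Irr(G')\to\Irr(G)$ for the base-change of Arthur and Clozel \cite{AC}.

The paper \cite{BP} of Beuzart-Plessis has two main theorems, which express the $L^2$ spectrum and the generic smooth spectrum of $X$ through $\BC$. Our purpose is to prove both, in the same generality, by simpler means. We know of no earlier proofs other than those of \cite{BP}.

\subsection{Plancherel decomposition}

Let $\mu$ be the Plancherel measure on the tempered dual $\Temp(G')$.

\begin{theointro}[Beuzart-Plessis]\label{A}
The unitary representation $L^2(X)$ of $G$ is naturally isomorphic to
$$\int^\oplus_{\Temp(G')}\BC(\sigma)\,d\mu(\sigma).$$
\end{theointro}

This is an instance of a conjecture of Sakellaridis and Venkatesh \cite[Conjecture 16.2.2]{SV}. As in \cite{BP}, the case $F=\mathbb R$ is included and the isomorphism is given explicitly by the functionals of Feigon, Lapid and Offen (Theorem \ref{Planch}).

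\subsection{Multiplicities}

Suppose that $F$ is $p$-adic. For $\pi\in\Irr(G)$ put
$$m(\pi)=\dim\Hom_G(\pi,C^\infty(X))=\sum_{x\in X/G}\dim\Hom_{G_x}(\pi,\bC).$$
A generic $\pi$ is an irreducible product $\delta_1\times\dots\times\delta_k$ of essentially square-integrable representations, which are unique up to order. We set
$$d(\pi)=2^{\#\{i\,\mid\,\delta_i\simeq\delta_i^c\}}\ \text{ if }\pi\simeq\pi^c,\qquad d(\pi)=0\ \text{ otherwise.}$$
This number is the degree $\deg\BC(\pi)$ of base-change above $\pi$ (see Remark \ref{degree}). The starting point is \cite[Theorem 0.2]{FLO}.

\begin{theointro}[Feigon-Lapid-Offen]\label{lower}
For $\pi\in\Irr(G)$ generic and $x\in X$, the dimension of $\Hom_{G_x}(\pi,\bC)$ is at least $\lceil d(\pi)/2\rceil$ if $G_x$ is quasi-split and at least $\lfloor d(\pi)/2\rfloor$ if not. These bounds are equalities when the Galois invariant $\delta_i$ are pairwise non-isomorphic.
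\end{theointro}

The second theorem of \cite{BP} removes the last restriction, as predicted in \cite[Conjecture 13.17]{FLO} and \cite{Pras}.

\begin{theointro}[Beuzart-Plessis]\label{B}
Every generic $\pi\in\Irr(G)$ satisfies $m(\pi)=d(\pi)$, and the bounds of Theorem \ref{lower} are always equalities.
\end{theointro}

\subsection{Tools: unfolding, Schur's lemma and Shnol's argument}

We take as given the same three results about $X$ as \cite{BP}: Theorem \ref{lower}, the transfer of Kloosterman integrals, and the Bessel identities of \cite{FLO}. Our other inputs, including the geometric lemma, are standard representation theory. No result of \cite{BP} is used, but two of its ideas are. One is to carry a local Kuznetsov formula for $G'$ over to $X$ (formulas of this kind originate, for $n=2$, in work of Feigon \cite{Fe}). The other is to bound $m(\pi)$ by a fiber of the module of Bessel transforms. What changes is the way these two steps are carried out.

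In \cite{BP}, the trace formulas are obtained by expanding a regularized integral of matrix coefficients over a maximal unipotent subgroup. This requires the regularization theorem of \cite{SV}, estimates in Harish-Chandra Schwartz spaces, the temperedness of $X$ and a Whittaker spectral expansion. Over $\mathbb R$ it also requires nuclearity and the Dixmier-Malliavin theorem. We regularize nothing. Instead we observe that orbital integrals and Bessel distributions give two isometric embeddings of $L^2(G')$ into multiples of {\em one irreducible} representation of a product of two mirabolic groups. The Kuznetsov formula then follows from Schur's lemma. The integrals that we interchange have nonnegative integrands, and the temperedness of $L^2(X)$ comes out as a consequence. The only computation is a column-by-column Fourier expansion in the manner of Piatetski-Shapiro and Shalika. For other local forms of this ``unfolding'' see \cite[\S 9.5]{SV}, \cite[Proposition 4.3.1]{BP2}, \cite{Muk} and \cite[Lemma 4.4]{LM}; the last of these also enters \cite{BP}.

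For Theorem \ref{B}, one has to isolate a component of the tempered spectrum. This is done in \cite{BP} by developing the Harish-Chandra Schwartz space of $X$, extending the trace formula to it, and applying a projector supplied by the matrix Paley-Wiener theorem. We use instead the powers $z^r$ of an element of the ordinary Bernstein center. For the relevant test functions $\varphi$, the norm of $z^r\varphi$ decays exponentially while its support spreads only linearly. This is modelled on Shnol's theorem \cite{Sh}, by which an eigenvalue with a slowly growing eigenfunction belongs to the $L^2$ spectrum. Finally, we use the geometric lemma to reduce all the way to $\pi=\delta\times\dots\times\delta$, rather than to an arbitrary tempered $\pi$. The study of the cuspidal support map in \cite[\S 5.1]{BP} is then replaced by Newton's identities.

The method is special to $\GL_n$. It does not give the Kuznetsov formula for general quasi-split groups, which is an auxiliary result of \cite{BP}.

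\subsection{General notation}

\begin{itemize}
\item Groups act on spaces on the right, and $R(g)\varphi(y)=\varphi(y\cdot g)$. Inner products are linear in the first variable. The symbol $\ll$ denotes an inequality up to a constant factor.
\item $\cS(Y)$ is $C_c^\infty(Y)$ if $F$ is $p$-adic. If $F=\mathbb R$ it is the usual space of Schwartz functions on the real algebraic manifold $Y$.\footnote{This is the space for which transfer is proved in \cite{AG}. In \cite{BP}, Theorem \ref{transfer} is quoted with $C_c^\infty$ in its place. Our proofs read the same with either choice.}
\item Smooth representations of real groups are Casselman-Wallach representations, and linear maps on them are continuous. Parabolic induction (written $\times$) and Jacquet modules are normalized and taken along block upper triangular subgroups.
\end{itemize}

\section{Bessel distributions and FLO functionals}

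This chapter fixes the normalizations and states the results on $X$ from which Theorem \ref{A} will be deduced.

\subsection{Groups, measures and Whittaker models}\label{measures}

Let $B$, $N$ and $P$ be the subgroups of $G$ of upper triangular matrices, of unipotent upper triangular matrices, and of matrices with last row $(0,\dots,0,1)$. Let $B'$, $N'$, $P'$ be their analogs in $G'$. We write $T'\subset G'\cap X$ for the diagonal torus of $G'$, $\delta_B$ and $\delta_{B'}$ for the modular characters, and $w$ for the antidiagonal permutation matrix.

Choose a nontrivial unitary character $\psi'$ of $F$, put $\psi=\psi'\circ\mathrm{Tr}_{E/F}$, and give $F$ and $E$ the self-dual measures. The group $N$ carries the product measure and the character $\psi_n(u)=\psi(\sum_iu_{i,i+1})$. Likewise $N'$ carries $\psi'_n$. Given a Haar measure $dt$ on $T'$, the invariant measures on $X$ and $G'$ are normalized on the open cells, which have full measure, by
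\begin{equation}\label{cells}
dx=\delta_{B'}(t)\,dt\,du\quad(x=t\cdot u),\qquad dg=\delta_{B'}(t)\,dt\,du_1du_2\quad(g={}^tu_1tu_2).
\end{equation}
The lower triangular subgroup of $\GL_{n-1}(E)\subset P$ embeds in $N\backslash P$ as an open set of full measure. We normalize the invariant measure $dp$ so that it restricts there to the right Haar measure
\begin{equation}\label{dp}
\prod_{k=1}^{n-1}\lvert b_{kk}\rvert_E^{k-n}\,db_{k1}\cdots db_{kk}.
\end{equation}
We do the same for $N'\backslash P'$.

We will use the following classical facts, and their analogs for $G'$.
\begin{itemize}
\item The unitary representation $\cH_P=L^2(N\backslash P,\psi_n)$ of $P$ is irreducible. This is Mackey's theorem on semi-direct products, applied inductively to $P=\GL_{n-1}(E)\ltimes E^{n-1}$.
\item Every $\pi\in\Temp(G)$ has a unique Whittaker model $\cW(\pi)$ with respect to $\psi_n$, and
$$\langle W_1,W_2\rangle=\int_{N\backslash P}W_1(p)\overline{W_2(p)}\,dp$$
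is a $G$-invariant inner product on it \cite{Ber1}, \cite{Bar}.
\end{itemize}
Together they show that restriction to $P$ identifies the Hilbert completion of $\cW(\pi)$ with $\cH_P$.

\subsection{Bessel distributions}

We let $G'\times G'$ act on $G'$ by $y\cdot(g_1,g_2)={}^tg_1yg_2$. For $\sigma\in\Temp(G')$ and $f\in\cS(G')$, define $W_f^\sigma\in\cW(\sigma)$ and the {\em Bessel distribution} $I_\sigma$ by
$$\langle W_f^\sigma,W\rangle=\int_{G'}f(g)\overline{W(wg)}\,dg\quad(W\in\cW(\sigma)),\qquad I_\sigma(f)=W_f^\sigma(1).$$
The map $f\mapsto W^\sigma_f$ commutes with right translations, and $I_\sigma(R(u_1,u_2)f)=\psi'_n(u_1u_2)I_\sigma(f)$ for $u_1,u_2\in N'$.

The set $\Temp(G')$ is a countable disjoint union of {\em families} $\{\sigma_\chi\}$. Here $\sigma_\chi$ is induced from $\tau\otimes\chi$, where $\tau$ is a fixed square-integrable representation of a standard Levi subgroup $M$ and $\chi$ runs over the unitary unramified characters of $M$. The same holds for $\Temp(G)$.

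\begin{lem}\label{family}
For $f\in\cS(G')$, the function $\sigma\mapsto I_\sigma(f)$ is Borel. If $F$ is $p$-adic, then on each family
$$I_{\sigma_\chi}(f)=b_f(\chi)/\kappa(\chi),$$
where $b_f$ is a Laurent polynomial and $\kappa(\chi)>0$ is independent of $f$.
\end{lem}

\begin{proof}
Realize the $\sigma_\chi$ on one pre-Hilbert space by restriction to a maximal compact subgroup. Jacquet's integral gives a nowhere vanishing family of Whittaker functionals $\Lambda_\chi$, which is analytic in $\chi$, and polynomial in the $p$-adic case (\cite{CS}, \cite[\S 15.4]{Wall}). By Schur's lemma, $\int_{N'\backslash P'}\lvert\Lambda_\chi(\sigma_\chi(p)v)\rvert^2dp=\kappa(\chi)\lVert v\rVert^2$ with $\kappa(\chi)>0$. This formula shows that $\kappa$ is Borel. Expanding $W_f^{\sigma_\chi}$ along an orthonormal basis $(v)$ adapted to the isotypic decomposition under the compact subgroup, we get
$$I_{\sigma_\chi}(f)=\kappa(\chi)^{-1}\sum_v\overline{\Lambda_\chi(\sigma_\chi(w)\sigma_\chi(\bar f)v)}\,\Lambda_\chi(v).$$
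Each term is Borel in $\chi$. In the $p$-adic case only a fixed finite set of $v$ contributes, and each term is a Laurent polynomial because $\bar\chi=\chi^{-1}$.
\end{proof}

\subsection{Transfer and the Bessel identities}

To treat $X$ and $G'$ together, let $(Y,Q,U,\xi)$ stand for either of
$$(X,\ P,\ N,\ \psi_n),\qquad(G',\ P'\times P',\ N'\times N',\ \psi'_n\boxtimes\psi'_n).$$
For $t\in T'$, the orbital integral
$$O_t(\varphi)=\int_U\varphi(t\cdot u)\xi(u)^{-1}du$$
converges absolutely and is a continuous linear form on $\cS(Y)$. Two functions $\varphi\in\cS(X)$ and $f\in\cS(G')$ {\em match} if $O_t(\varphi)=\gamma(t)O_t(f)$ for all $t\in T'$. Here $\gamma$ is the transfer factor of \cite{FLO}; all we need to know is that $\gamma(t)=\pm1$.

For $\pi\in\Temp(G)$, each $\alpha\in\Hom_G(\cW(\pi),C^\infty(X))$ has an equivariant adjoint $\alpha^*:\cS(X)\to\cW(\pi)$, defined by $\langle\alpha^*\varphi,W\rangle=\int_X\varphi\,\overline{\alpha(W)}\,dx$.

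\begin{theo}\label{transfer}
\begin{enumerate}[(i)]
\item {\em (Jacquet \cite{Jac}, Aizenbud-Gourevitch \cite{AG})} Each element of $\cS(X)$ has a match in $\cS(G')$, and each element of $\cS(G')$ has a match in $\cS(X)$.
\item {\em (Feigon-Lapid-Offen \cite[Theorem 12.4]{FLO})} For each $\sigma\in\Temp(G')$ there is an element $\alpha^\sigma$ of $\Hom_G(\cW(\BC(\sigma)),C^\infty(X))$ such that, with
$$W^\sigma_\varphi=(\alpha^\sigma)^*\varphi,\qquad J_\sigma(\varphi)=W_\varphi^\sigma(1),$$
we have $J_\sigma(\varphi)=I_\sigma(f)$ whenever $\varphi$ and $f$ match.
\end{enumerate}
\end{theo}

Our distributions $O_t$, $I_\sigma$, $J_\sigma$ are the complex conjugates of those of \cite{FLO} and \cite{BP}, which spares us contragredients. A change of Haar measures merely rescales $\alpha^\sigma$.

\section{The local Kuznetsov formula by unfolding}

We write the $L^2$ norm on $Y$ as an integral over $U\backslash Q$, first with orbital integrals and then, for $Y=G'$, with Bessel distributions. Schur's lemma shows that the two integrands agree.

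\subsection{Geometric expansion}

\begin{prop}\label{geom}
For every $\varphi\in\cS(Y)$,
$$\lVert\varphi\rVert^2=\int_{U\backslash Q}\int_{T'}\lvert O_t(R(q)\varphi)\rvert^2\,\delta_{B'}(t)\,dt\,dq.$$
\end{prop}

\begin{proof}
Let $H$ be a closed subgroup of $U$. By \eqref{cells}, the measure space $Y/H$ is $T'\times U/H$ up to a null set. Equivalently, $\int_{Y/H}\Phi=\int_Y\Phi\beta$ for any $\beta\geqslant0$ such that $\int_H\beta(y\cdot h)dh=1$ almost everywhere. Put
$$S_H(\varphi)=\int_{Y/H}\Big\lvert\int_H\varphi(y\cdot h)\xi(h)^{-1}dh\Big\rvert^2dy\in[0,\infty].$$
The inner integral converges for almost all $y$, since $\varphi$ is integrable. We must show that $S_{\{1\}}(\varphi)=\int_{U\backslash Q}S_U(R(q)\varphi)dq$.

Take first $Y=X$. Let $U_k\subset N$ consist of the matrices whose upper left $k\times k$ block is the identity, so that $U_n=\{1\}$ and $U_1=N$. Then $U_k=C_k\ltimes U_{k+1}$, where $C_k\simeq E^k$ is the part of column $k+1$ above the diagonal. For a row vector $\lambda\in E^k$, set $\xi_\lambda(vu)=\psi(\lambda v)\xi(u)$ for $v\in C_k$ and $u\in U_{k+1}$. We have $\int_{Y/U_{k+1}}=\int_{Y/U_k}\int_{C_k}$. Parseval's formula on $C_k$ holds in $[0,\infty]$ for every integrable function, and it gives
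\begin{equation}\label{parseval}
S_{U_{k+1}}(\varphi)=\int_{E^k}\int_{Y/U_k}\Big\lvert\int_{U_k}\varphi(y\cdot u)\xi_\lambda(u)^{-1}du\Big\rvert^2dy\,d\lambda.
\end{equation}

When $\lambda_k\neq0$, let $g_\lambda\in P$ be the identity matrix with row $k$ replaced by $(\lambda,0,\dots,0)$. It normalizes $U_k$, and $\xi(g_\lambda ug_\lambda^{-1})=\xi_\lambda(u)$. Conjugation by $g_\lambda$ multiplies the measure of $U_k$ by $\Delta=\lvert\lambda_k\rvert_E^{n-k}$. As $g_\lambda$ preserves the measure of $Y$, it follows that $\int_{Y/U_k}\Phi(y\cdot g_\lambda)dy=\Delta^{-1}\int_{Y/U_k}\Phi(y)dy$. Hence $S_{U_k}(R(g_\lambda)\varphi)$ is $\Delta^2\Delta^{-1}$ times the integral over $Y/U_k$ in \eqref{parseval}. That is,
$$S_{U_{k+1}}(\varphi)=\int_{E^k}S_{U_k}(R(g_\lambda)\varphi)\,\lvert\lambda_k\rvert_E^{k-n}d\lambda.$$
Apply this for $k=n-1,\dots,1$, with variables $\lambda^{(k)}\in E^k$. The product $g_{\lambda^{(1)}}\cdots g_{\lambda^{(n-1)}}$ is the lower triangular element of $\GL_{n-1}(E)$ with rows $\lambda^{(k)}$, and the resulting measure is \eqref{dp}. This proves the proposition for $X$.

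For $Y=G'$, the same computation over $F$ with the subgroups $U_k\times\{1\}$ gives $\lVert\varphi\rVert^2=\int S_{N'\times\{1\}}(R(p_1,1)\varphi)dp_1$. With the subgroups $N'\times U_k$ it gives $S_{N'\times\{1\}}(\varphi)=\int S_{N'\times N'}(R(1,p_2)\varphi)dp_2$. It remains to combine the two.
\end{proof}

\subsection{Spectral expansion}

In both of our settings, $\cH_Q=L^2(U\backslash Q,\xi)$ is an irreducible representation of $Q$. In this section $Y=G'$. By the Plancherel theorem (\cite{HC}, \cite{Wald}, \cite[\S 18.8]{Dix}), the map $f\mapsto(\sigma(f))_\sigma$ extends to a unitary isomorphism of $L^2(G')$ onto the direct integral $\int^\oplus\HS(\sigma)d\mu(\sigma)$ of the spaces of Hilbert-Schmidt operators.

\begin{prop}\label{spec}
The map sending $f\in\cS(G')$ to the function $(q,\sigma)\mapsto I_\sigma(R(q)f)$ extends to a unitary isomorphism of $L^2(G')$ onto the Hilbert tensor product $\cH_Q\otimes L^2(\mu)$.
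\end{prop}

\begin{proof}
Fix $\sigma$. For $W\in\cW(\sigma)$ put $W^\dagger(g)=\overline{W(w\,{}^tg^{-1})}$. Complex conjugation and the automorphism $g\mapsto{}^tg^{-1}$ each turn $\sigma$ into its contragredient, so $W\mapsto W^\dagger$ is an antilinear involution of $\cW(\sigma)$. The Hilbert norm $\lVert W^\dagger\rVert$ is invariant, hence a constant multiple of $\lVert W\rVert$. The constant is $1$ because $W^{\dagger\dagger}=W$.

Let $W$ run over an orthonormal basis of $\cW(\sigma)$. For $p_1\in P'$, the definitions give
$$\int_{N'\backslash P'}\lvert I_\sigma(R(p_1,p_2)f)\rvert^2dp_2=\lVert W^\sigma_{R(p_1,1)f}\rVert^2=\sum_W\lvert(\sigma(\bar f)W)^\dagger(p_1)\rvert^2.$$
Integrating over $p_1$, we find
\begin{equation}\label{HS}
\int_{U\backslash Q}\lvert I_\sigma(R(q)f)\rvert^2dq=\sum_W\lVert\sigma(\bar f)W\rVert^2=\lVert\sigma(\bar f)\rVert^2_{\HS}.
\end{equation}
Thus $\sigma(\bar f)\mapsto I_\sigma(R(\cdot)f)$ extends to an antilinear isometry $\HS(\sigma)\to\cH_Q$. Its image is closed, nonzero and $Q$-stable, hence all of $\cH_Q$. These isometries form a measurable field by Lemma \ref{family}, and the proposition follows from the Plancherel theorem.
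\end{proof}

Note that \eqref{HS} also shows that $I_\sigma\neq0$ for every $\sigma$.

\subsection{Comparison of the two expansions}

By an {\em expansion} of $L^2(Y)$ we mean a family of continuous linear forms $\ell_s$ on $\cS(Y)$, depending measurably on a point $s$ of a $\sigma$-finite measure space $\Sigma$, such that
$$\ell_s\circ R(u)=\xi(u)\ell_s\quad(u\in U),\qquad\lVert\varphi\rVert^2=\int_{U\backslash Q}\int_\Sigma\lvert\ell_s(R(q)\varphi)\rvert^2ds\,dq\quad(\varphi\in\cS(Y)).$$
An expansion defines a $Q$-equivariant isometry $\cT:L^2(Y)\to\cH_Q\otimes L^2(\Sigma)$ by $\cT\varphi(q)=(s\mapsto\ell_s(R(q)\varphi))$.

\begin{lem}\label{Schur}
\begin{enumerate}[(i)]
\item For $\varphi\in\cS(Y)$, the integral $\int_\Sigma\lvert\ell_s(\varphi)\rvert^2ds$ is finite and does not depend on the expansion.
\item The image of $\cT$ is $\cH_Q\otimes\mathcal L$, where $\mathcal L$ is the closure in $L^2(\Sigma)$ of the space of functions $s\mapsto\ell_s(\varphi)$, $\varphi\in\cS(Y)$.
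\end{enumerate}
\end{lem}

\begin{proof}
We first check that for $\varphi\in\cS(Y)$, the function $\cT\varphi$ is an everywhere defined continuous map $Q\to L^2(\Sigma)$. In the $p$-adic case this is clear, since it is locally constant. In the real case, let $C\subset Q$ be compact. Sobolev's inequality provides finitely many elements $D_i$ of the enveloping algebra of $Q$ such that
$$\sup_{q\in C}\lvert\ell_s(R(q)\varphi)\rvert^2\ll\sum_i\int_{U\backslash Q}\lvert\ell_s(R(q)R(D_i)\varphi)\rvert^2dq$$
uniformly in $s$. The right-hand side has integral $\sum_i\lVert R(D_i)\varphi\rVert^2<\infty$ over $\Sigma$, so dominated convergence applies.

(i) Let $\cT_1$ and $\cT_2$ come from two expansions. The contraction $\cT_2\cT_1^*$ commutes with $Q$. By Schur's lemma it equals $1\otimes L$ for a contraction $L:L^2(\Sigma_1)\to L^2(\Sigma_2)$. Thus $\cT_2\varphi(q)=L\cT_1\varphi(q)$ for almost all $q$, and by continuity for $q=1$. This gives $\lVert\cT_2\varphi(1)\rVert\leqslant\lVert\cT_1\varphi(1)\rVert$, and equality follows by symmetry.

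(ii) The image is closed and $Q$-stable. By Schur's lemma it is $\cH_Q\otimes\mathcal L_1$ for a closed subspace $\mathcal L_1$ of $L^2(\Sigma)$. Each $\cT\varphi$ takes its values in $\mathcal L$, so $\mathcal L_1\subset\mathcal L$. Conversely $\cT\varphi(q)\in\mathcal L_1$ for almost all $q$, hence for $q=1$, so $\mathcal L\subset\mathcal L_1$.
\end{proof}

By Propositions \ref{geom} and \ref{spec}, both $(O_t)$ and $(I_\sigma)$ are expansions of $L^2(G')$, and for the second one $\cT$ is onto. Lemma \ref{Schur} therefore gives the following.

\begin{theo}[Local Kuznetsov formula]\label{Kuz}
For every $f\in\cS(G')$,
$$\int_{T'}\lvert O_t(f)\rvert^2\delta_{B'}(t)\,dt=\int_{\Temp(G')}\lvert I_\sigma(f)\rvert^2d\mu(\sigma)<\infty.$$
Moreover, the functions $\sigma\mapsto I_\sigma(f)$ are dense in $L^2(\mu)$.
\end{theo}

\section{The Plancherel formula for $X$}

\subsection{The statement}

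Here is the explicit form of Theorem \ref{A}.

\begin{theo}\label{Planch}
For $\varphi_1,\varphi_2\in\cS(X)$ we have the absolutely convergent formula
$$\int_X\varphi_1\overline{\varphi_2}\,dx=\int_{\Temp(G')}\langle W^\sigma_{\varphi_1},W^\sigma_{\varphi_2}\rangle\,d\mu(\sigma).$$
The map $\varphi\mapsto(W_\varphi^\sigma)_\sigma$ extends to a unitary $G$-isomorphism of $L^2(X)$ onto $\int^\oplus\BC(\sigma)d\mu(\sigma)$.
\end{theo}

\subsection{Proof of Theorem \ref{Planch}}

Let $\varphi\in\cS(X)$ and choose a matching $f$. Since $\lvert O_t(\varphi)\rvert=\lvert O_t(f)\rvert$ and $J_\sigma(\varphi)=I_\sigma(f)$, Theorem \ref{Kuz} gives
$$\int_{T'}\lvert O_t(\varphi)\rvert^2\delta_{B'}(t)\,dt=\int_{\Temp(G')}\lvert J_\sigma(\varphi)\rvert^2d\mu(\sigma).$$
Apply this to $R(p)\varphi$ and integrate over $N\backslash P$. As $J_\sigma(R(p)\varphi)=W^\sigma_\varphi(p)$, Proposition \ref{geom} yields
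$$\lVert\varphi\rVert^2=\int_{N\backslash P}\int_{\Temp(G')}\lvert W^\sigma_\varphi(p)\rvert^2d\mu(\sigma)\,dp=\int_{\Temp(G')}\lVert W_\varphi^\sigma\rVert^2d\mu(\sigma).$$
The first assertion follows by polarization and Cauchy-Schwarz.

We have also shown that $(J_\sigma)$ is an expansion of $L^2(X)$. By Theorem \ref{transfer}, the functions $\sigma\mapsto J_\sigma(\varphi)$ are exactly the functions $\sigma\mapsto I_\sigma(f)$, so they are dense in $L^2(\mu)$. By Lemma \ref{Schur}(ii), the map $\varphi\mapsto(W^\sigma_\varphi|_P)_\sigma$ extends to a unitary isomorphism of $L^2(X)$ onto $\cH_P\otimes L^2(\mu)=\int^\oplus\cH_P\,d\mu$.

Identify the fiber at $\sigma$ with the completion of $\cW(\BC(\sigma))$, as in Section \ref{measures}. Since $J_\sigma\neq0$, the vectors $W_\varphi^\sigma$, for $\varphi$ in a countable dense subset of $\cS(X)$, are total in every fiber. An element $g\in G$ sends the section $(W^\sigma_\varphi)_\sigma$ to the measurable section $(W^\sigma_{R(g)\varphi})_\sigma$. Hence the representations $\BC(\sigma)$ form a measurable field and the isomorphism is $G$-equivariant. \qed

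\section{Multiplicities}

From now on $F$ is $p$-adic. There are two $G$-orbits in $X$, and at least one has quasi-split stabilizers. So the two lower bounds of Theorem \ref{lower} add up to at least $d(\pi)$, and all of Theorem \ref{B} will follow from
\begin{equation*}\tag{$*$}
m(\pi)\leqslant d(\pi)\quad\text{for every generic }\pi\in\Irr(G).
\end{equation*}
After some preliminaries, we reduce $(*)$ to powers of one square-integrable representation in Section \ref{first}. In Section \ref{second} we show that the distributions $J_\sigma$ control every embedding of such a power in $C^\infty(X)$. The dimension count is made in Section \ref{last}.

\subsection{Base-change and the Bernstein center}\label{center}

Put $\nu=\lvert\det\rvert$. By \cite[\S 9]{Ze}, essentially square-integrable representations $\delta$ of general linear groups correspond to {\em segments} $(\rho,\rho\nu,\dots,\rho\nu^{l-1})$ with $\rho$ supercuspidal. A nonzero Jacquet module of $\delta$ along a maximal parabolic subgroup has the form $\delta_+\boxtimes\delta_-$, where $\delta_+$ corresponds to a final part of the segment and $\delta_-$ to the complementary initial part. An irreducible generic representation is determined by its cuspidal support.

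The Bernstein center $\cZ(G)$ is the ring of regular functions on the variety of cuspidal supports \cite{Ber2}. It acts on every smooth representation and commutes with all equivariant maps. On $\pi\in\Irr(G)$, an element $z$ acts by its value $z(\pi)$ at the cuspidal support of $\pi$.

Let $\eta$ be the quadratic character of $F^\times$ attached to $E$. We need the following facts from \cite[Chapter 1, \S 6]{AC}. Base-change preserves temperedness and is compatible with twists and with the Langlands classification. Each Galois invariant square-integrable $\delta$ has exactly two preimages $\delta'\not\simeq\delta'\eta$, and these are square-integrable. The remaining square-integrable $\delta'$ correspond bijectively to the pairs $\{\delta,\delta^c\}$ of square-integrable representations with $\delta\not\simeq\delta^c$, by $\BC(\delta')=\delta\times\delta^c$.

Now fix a divisor $k$ of $n$ and a square-integrable representation $\delta=\BC(\delta')$ of $\GL_{n/k}(E)$. Let $\Theta$ be the complex algebraic group generated by $\eta$ and the unramified characters of $F^\times$. Let $D'$ be the set of twists of $\delta'$ by $\Theta$, and $D\simeq\bC^\times$ the set of unramified twists of $\delta$. Both are quotients of groups of characters by finite subgroups, and $\BC:D'\to D$ is a surjective homomorphism with kernel of order two. It induces an inclusion of rings of symmetric functions
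$$A=\bC[D^k]^{\mathfrak S_k}\ \subset\ A'=\bC[D'^k]^{\mathfrak S_k}.$$
Evaluation at the cuspidal support of $\delta_1\times\dots\times\delta_k$, for $\delta_i$ in $D$ or in $D'$, defines homomorphisms $\cZ(G)\to A$ and $\cZ(G')\to A'$.

\begin{lem}\label{Newton}
These two homomorphisms are onto, and $A'$ is a locally free $A$-module of rank $2^k$.
\end{lem}

\begin{proof}
The ring $A'$ is spanned by the tensors $h^{\otimes k}$ with $h\in\bC[D']$. By Newton's identities, it is therefore generated by the sums $\sum_ih(\delta_i)$. Sending a segment to its first term identifies $D'$ with a union of inertial classes of supercuspidal representations. So we may view $h$ as a function on supercuspidal representations, zero outside these classes. By linearity we may assume that $h(\rho\nu)=q^jh(\rho)$ for all $\rho$, where $q$ is the cardinality of the residue field and $j\in\mathbb Z$. Summing $h$ over the cuspidal support defines an element of $\cZ(G')$. Its image in $A'$ is $(1+q^j+\dots+q^{j(l-1)})\sum_ih(\delta_i)$, where $l$ is the length of the segment of $\delta'$. This proves surjectivity for $G'$, and the proof for $G$ is the same.

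The ring $\bC[D'^k]$ is free of rank $2^k$ over $\bC[D^k]$, which is free of rank $k!$ over $A$. Its direct summand $A'$ is thus projective over $A$. The rank is $2^k$ because $\mathfrak S_k$ acts freely on a dense open subset of $D'^k$.
\end{proof}

\begin{rem}\label{degree}
In \cite{BP}, the Langlands classification is used to view $\Irr(G)$ and $\Irr(G')$ as unions of products of symmetric powers of inertial classes of essentially square-integrable representations. Then $\deg\BC(\pi)$ is the length of the fiber of $\BC$ at $\pi$. Let us check that it equals $d(\pi)$. The map $\BC$ splits as a product over Galois orbits of inertial classes $D$, and $c$ fixes either all points of $D$ or none. In the first case the factor is $\Sym^kD'\to\Sym^kD$, whose fibers have length $2^k$ by the lemma. In the second it is $\Sym^k((D\cup D^c)/c)\to\Sym^{2k}(D\cup D^c)$. Its image consists of the Galois invariant points, and it is a closed immersion since the generators $\sum_ih(\delta_i)$ are pulled back from the target.
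\end{rem}

\subsection{First step: reduction to $\delta\times\dots\times\delta$}\label{first}

We use the geometric lemma for a maximal parabolic subgroup, in the following form \cite[\S 6.1, Lemmas 6.4 and 6.7]{FLO}. Let $\pi_i\in\Irr(\GL_{n_i}(E))$ for $i=1,2$. Then
\begin{equation}\label{submult}
m(\pi_1\times\pi_2)\leqslant m(\pi_1)m(\pi_2)
\end{equation}
unless, for some $r\geqslant1$, the Jacquet modules of $\pi_1$ of type $(r,n_1-r)$ and of $\pi_2$ of type $(n_2-r,r)$ have irreducible subquotients $\tau_1\boxtimes\tau_1'$ and $\tau_2'\boxtimes\tau_2$ with $\tau_2\simeq\tau_1^c$. This is Mackey theory for the action of $G_x$ on the $n_1$-dimensional subspaces of $E^n$. The integer $r$ is the dimension of the radical of the subspace, and the nondegenerate subspaces contribute the right-hand side of \eqref{submult}.

\begin{prop}\label{reduction}
It suffices to prove $(*)$, for all $n$, when $\pi=\delta\times\dots\times\delta$ with $\delta$ square-integrable and Galois invariant.
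\end{prop}

\begin{proof}
Let $\pi=\delta_1\times\dots\times\delta_k$ be generic. Since it is irreducible, the factors may be permuted. Attach to each factor the pair $(a,b)$ of real exponents of the first and last terms of its segment. Choose a factor $\delta$, with segment $\Delta$, for which $(a,b)$ is lexicographically maximal. Write $\pi=\pi_1\times\pi_2$, where $\pi_1$ collects all the factors isomorphic to $\delta$ or $\delta^c$.

Suppose that $\pi_2$ has at least one factor. We claim that \eqref{submult} holds. If not, let $\tau_1,\tau_2$ be as above. By the geometric lemma of Bernstein and Zelevinsky, the cuspidal support of $\tau_1$ is a sum of final parts of $\Delta$ and $\Delta^c$. So its elements lie in $\Delta\cup\Delta^c$, and one of them has exponent $b$. The same is then true of $\tau_2\simeq\tau_1^c$. But the cuspidal support of $\tau_2$ is a sum of initial parts of segments of $\pi_2$. One of these segments therefore begins in $\Delta\cup\Delta^c$, hence at an exponent $\geqslant a$, and ends at an exponent $\geqslant b$. By maximality it is $\Delta$ or $\Delta^c$, contrary to the definition of $\pi_2$. This proves the claim.

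Since $d(\pi)=d(\pi_1)d(\pi_2)$, induction on $n$ reduces us to the case $\pi=\pi_1$. If $\delta\not\simeq\delta^c$, no factor is Galois invariant and Theorem \ref{lower} gives $(*)$. If $\delta\simeq\delta^c$, we make $\delta$ unitary by twisting $\pi$ by a power of $\nu$. This changes neither side of $(*)$, as $\nu$ is trivial on each $G_x$.
\end{proof}

For the rest of the paper, $\pi=\delta\times\dots\times\delta$ ($k$ factors) is as in the proposition, and we use the notation of Section \ref{center}. Let $\Omega\subset\Temp(G)$ be the family of $\pi$, and $\Omega'\subset\Temp(G')$ its inverse image under $\BC$. All elements of $D$ are Galois invariant. So the description of base-change above shows that $\Omega'$ consists of the representations
$$\sigma_\chi=\delta'\chi_1\times\dots\times\delta'\chi_k,\qquad\chi\in\Theta^k\text{ unitary.}$$

\subsection{Second step: Shnol's argument}\label{second}

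For $r\geqslant1$, let $X(r)$ be the compact set of $x\in X$ such that the entries of $x$ and $x^{-1}$ have absolute value at most $e^r$. The next estimate rests on a comparison with ordinary matrix coefficients, an idea due to Lagier \cite{Lag} and Kato-Takano \cite{KT} that is also used in \cite{BP}.

\begin{lem}\label{growth}
If $\Phi$ is in the image of an equivariant map $\pi\to C^\infty(X)$, then $\int_{X(r)}\lvert\Phi\rvert^2dx$ grows at most polynomially in $r$.
\end{lem}

\begin{proof}
Let $K=\GL_n(\mathcal O_E)$ and let $\varpi$ be a uniformizer of $E$. Let $T^+$ be the set of $a=\mathrm{diag}(\varpi^{m_1},\dots,\varpi^{m_n})$ with $m_1\leqslant\dots\leqslant m_n$, and put $\lVert a\rVert=1+\max\lvert m_i\rvert$. Let $X_0$ be the finite set of diagonal matrices with entries in a fixed system of representatives of $F^\times$ modulo norms from $E^\times$.

There is a compact set $C\subset G$ such that $X=X_0\cdot T^+C$. Indeed, $x\mapsto\max_{g\in K}\lvert(x\cdot g)_{11}\rvert$ is a norm on the $F$-vector space of Hermitian matrices, so it is equivalent to $\max\lvert x_{ij}\rvert$. After a translation by $K$, the ratios $x_{1j}/x_{11}$ are therefore bounded independently of $x$. A bounded unipotent matrix then clears the rest of the first row and column. By induction, every $x$ is diagonalized by an element of a fixed compact set. Finally $T'\subset X_0\cdot T^+K$.

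Choose a principal congruence subgroup $K_0$ fixing the finitely many functions $R(g)\Phi$, $g\in C$. Cover $C$ by finitely many cosets $K_0g_i$ with $g_i\in C$, and put $\Phi_i=R(g_i)\Phi$. Then $X(r)$ is covered by $O(r^n)$ sets $x\cdot aK_0g_i$, with $x\in X_0$, $a\in T^+$ and $\lVert a\rVert\ll r$. On such a set $\Phi$ has the constant value $\Phi_i(x\cdot a)$. So it is enough to prove, for some $e$, that
$$\vol(x\cdot aK_0)\ll\delta_B(a),\qquad\lvert\Phi_i(x\cdot a)\rvert\ll\delta_B(a)^{-1/2}\lVert a\rVert^e\qquad(a\in T^+).$$

The group $aK_0a^{-1}$ is covered by $[aK_0a^{-1}:aK_0a^{-1}\cap K_0]=\delta_B(a)$ cosets $K_0g$. So $x\cdot aK_0$ is covered by as many translates of $x\cdot K_0$, which gives the first bound.

For the second, note that $\omega=x\cdot(K_0\cap B)$ is compact and open in $X$, since $b\mapsto x\cdot b$ is a submersion from $B$ to $X$. We have $a^{-1}(K_0\cap B)a\subset K_0$ for $a\in T^+$, and hence
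$$\Phi_i(x\cdot a)=\vol(\omega)^{-1}\int_\omega\Phi_i(y\cdot a)\,dy.$$
The right-hand side is the value at $a$ of a fixed smooth matrix coefficient of $\pi$. The second bound is thus the standard estimate for coefficients of tempered representations \cite[Lemme II.1.1 and \S III.2]{Wald}.
\end{proof}

\begin{prop}\label{Shnol}
Let $\varphi\in\cS(X)$ satisfy $W_\varphi^\sigma=0$ for all $\sigma\in\Omega'$. Then $\alpha^*\varphi=0$ for every $\alpha\in\Hom_G(\cW(\pi),C^\infty(X))$.
\end{prop}

\begin{proof}
Let $K_0$ be a compact open subgroup fixing $\varphi$. Let $\Xi$ be the set of tempered representations outside $\Omega$ that have a nonzero $K_0$-fixed vector. It is a finite union of families, so its cuspidal supports form a compact set. Tempered representations are generic, so this set does not contain the cuspidal support of $\pi$. Hence there are finitely many $z_i\in\cZ(G)$ that vanish at $\pi$ and have no common zero on $\Xi$.

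Define $z_i^*\in\cZ(G)$ by $z_i^*(\tau)=\overline{z_i(\bar\tau^\vee)}$, so that $z_i^*(\tau)=\overline{z_i(\tau)}$ for unitary $\tau$. For small $\epsilon>0$, the element $z=1-\epsilon\sum_iz_i^*z_i$ satisfies
$$z(\pi)=1,\qquad\lvert z\rvert\leqslant\theta\ \text{ on }\Xi,$$
for some $\theta<1$. Now $W^\sigma_{z^r\varphi}=z(\BC(\sigma))^rW^\sigma_\varphi$, and $W^\sigma_\varphi=0$ unless $\BC(\sigma)\in\Xi$. By Theorem \ref{Planch},
$$\lVert z^r\varphi\rVert\leqslant\theta^r\lVert\varphi\rVert\qquad(r\geqslant1).$$

On $K_0$-fixed vectors, $z$ acts as convolution by the compactly supported function $\vol(K_0)^{-1}z\mathbf 1_{K_0}$. So $z^r\varphi$ is supported in $X(Mr)$ for a constant $M$. For $W\in\cW(\pi)$ we obtain
$$\lvert\langle\alpha^*\varphi,W\rangle\rvert=\lvert\langle\alpha^*(z^r\varphi),W\rangle\rvert\leqslant\theta^r\lVert\varphi\rVert\Big(\int_{X(Mr)}\lvert\alpha(W)\rvert^2dx\Big)^{1/2}.$$
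By Lemma \ref{growth}, the right-hand side tends to $0$ as $r\to\infty$.
\end{proof}

\begin{cor}\label{scalar}
Let $\varphi\in\cS(X)$ satisfy $J_\sigma(\varphi)=0$ for all $\sigma\in\Omega'$. Then $(\alpha^*\varphi)(1)=0$ for every $\alpha\in\Hom_G(\cW(\pi),C^\infty(X))$.
\end{cor}

\begin{proof}
Exhaust $N$ by compact open subgroups $N_1\subset N_2\subset\cdots$ and put $e_j=\vol(N_j)^{-1}\int_{N_j}\psi_n(u)^{-1}R(u)du$. By uniqueness of Whittaker functionals, an element of an irreducible Whittaker model that vanishes at $1$ is a finite sum of vectors $R(u)W-\psi_n(u)W$. It is therefore killed by $e_j$ for large $j$. So the increasing sets
$$\Sigma_j=\{\chi\in\Theta^k\text{ unitary}\mid W^{\sigma_\chi}_{e_j\varphi}=0\}$$
cover the unitary part of $\Theta^k$, which is a finite union of compact tori. For large $j$, the set $\Sigma_j$ has positive measure in each of these tori.

On the other hand, $\Sigma_j$ is defined by the equations $J_{\sigma_\chi}(R(g)e_j\varphi)=0$ for $g\in G$. By Theorem \ref{transfer} and Lemma \ref{family}, these amount to the vanishing of Laurent polynomials in $\chi$. Hence $\Sigma_j$ contains every unitary $\chi$ when $j$ is large. Proposition \ref{Shnol} then gives $\alpha^*(e_j\varphi)=0$, and $(\alpha^*\varphi)(1)=(\alpha^*(e_j\varphi))(1)=0$.
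\end{proof}

\subsection{End of the proof of Theorem \ref{B}}\label{last}

Let $V$ be the space of functions $\sigma\mapsto J_\sigma(\varphi)$ on $\Omega'$, for $\varphi\in\cS(X)$. By Theorem \ref{transfer}, it is also the space of functions $\sigma\mapsto I_\sigma(f)$, for $f\in\cS(G')$. For $z\in\cZ(G)$ and $z'\in\cZ(G')$ we have
$$J_\sigma(z\varphi)=z(\BC(\sigma))J_\sigma(\varphi),\qquad I_\sigma(z'f)=z'(\sigma)I_\sigma(f).$$
By the second identity and Lemma \ref{Newton}, $V$ is an $A'$-module under multiplication.

Let $\fm\subset A$ be the maximal ideal of $\pi$. For $\alpha\in\Hom_G(\cW(\pi),C^\infty(X))$, the linear form $\varphi\mapsto(\alpha^*\varphi)(1)$ determines $\alpha$, and it factors through $V$ by Corollary \ref{scalar}. It vanishes on $z\varphi$ whenever $z(\pi)=0$, and these $z$ map onto $\fm$ by Lemma \ref{Newton}. Therefore
\begin{equation}\label{bound}
m(\pi)\leqslant\dim V/\fm V.
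\end{equation}

The maximal ideals of $A'$ above $\fm$ correspond to the finitely many $\sigma_\chi$ with $\chi\in\{1,\eta\}^k$. No $I_\sigma$ is zero, so we can choose $f_0$ with $I_\sigma(f_0)\neq0$ at all of them. By Lemma \ref{family}, for $f\in\cS(G')$ the quotient
$$I_{\sigma_\chi}(f)/I_{\sigma_\chi}(f_0)=b_f(\chi)/b_{f_0}(\chi)$$
is a rational function on $\Theta^k$, regular at all points above $\fm$. (Every component of $\Theta^k$ contains such a point.) For unitary $\chi$ it depends only on $\sigma_\chi$. By Zariski density it is invariant under the finite group $\Gamma$ for which $\Theta^k/\Gamma=\Sym^kD'$. Hence it lies in the localization $A'_\fm=A'\otimes_AA_\fm$.

Division by $\sigma\mapsto I_\sigma(f_0)$ thus embeds $V$ in $A'_\fm$ as an $A'$-submodule containing $1$. It follows that $V_\fm=A'_\fm$, and so $V/\fm V\simeq A'/\fm A'$. By Lemma \ref{Newton} this space has dimension $2^k=d(\pi)$. With \eqref{bound} and Proposition \ref{reduction}, this proves $(*)$ and Theorem \ref{B}. \qed

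\end{document}
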